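\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\allowdisplaybreaks
\begin{document}

\title{Metamorphic dynamical quantum phase transitions of interacting systems in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a metamorphic dynamical quantum phase transition (DQPT), the Loschmidt amplitude of a double-quench process vanishes at all times after the second quench. The known examples are free two-band chains, and we show that their rate function is bounded in the thermodynamic limit. We then establish metamorphic DQPTs that survive this limit, in interacting systems of any dimension and at any temperature. When the initial and final Hamiltonians share conserved charges and the first quench rotates each unit cell, the rate function equals an optimal-transport cost up to a bounded error. The lower bound holds for all couplings and times, and the upper bound holds on average. This gives a necessary and sufficient condition for the transition at generic couplings, and the exact coefficient of the divergence $2\nu\ln(1/|\tau-\tau^*|)$ in the duration $\tau$ between the quenches. For XXZ magnets $\nu$ is twice the magnetization per site, and for the Hubbard model it is the doping. On average, no system with extensive Hamiltonians can diverge faster than logarithmically.
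\end{abstract}

\maketitle

\section{Introduction}

A quantum system driven out of equilibrium by a sudden quench can develop singularities at finite times. These dynamical quantum phase transitions (DQPTs) originate from zeros of the Loschmidt amplitude and appear in the associated rate function~\cite{Heyl13,Heyl18}. They have been observed with trapped ions and cold atoms~\cite{Jurcevic,Flaschner}, extended to thermal initial states~\cite{Bhattacharya,HeylBudich}, and located numerically in interacting chains~\cite{Karrasch,Andraschko,Peotta}.

A second quench gives further control. Kennes, Schuricht, and Karrasch showed that the duration $\tau$ between two quenches can decide whether DQPTs appear afterwards~\cite{Kennes}. Hou, Gao, Guo, and Chien found a more drastic effect in one-dimensional free two-band systems at finite temperatures~\cite{Hou}. If the three Bloch vectors are suitably aligned at a critical momentum and $\tau$ takes a critical value $\tau^*$, the amplitude is zero at every later time. They named this a metamorphic DQPT, proposed a logarithmic divergence in $\tau-\tau^*$ as its signature, and left the interacting case open. Cheraghi and Sedlmayr later argued that the effect requires the initial or the intermediate state to be an eigenstate of the final Hamiltonian, at least within one block, and that the necessary timing is unattainable in practice~\cite{Cheraghi}.

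Two questions remain. Like other exact zeros in finite systems~\cite{Zhou}, the known zero comes from isolated momenta, whose weight in the rate function is inversely proportional to the system size. It is therefore unclear whether any divergence is left in the thermodynamic limit. Moreover, the construction relies on a factorization in momentum space, which interactions destroy.

Here we answer both questions. The rate function of the two-band examples turns out to be bounded in the thermodynamic limit. A true divergence appears when the first quench violates the conservation laws of the other two Hamiltonians by an extensive amount. This mechanism allows any dimension, any temperature, and any interactions that respect the conservation laws, and it needs no eigenstate condition. Our main result, Eq.~(\ref{main}), identifies the rate function with the cost of a finite transport problem up to a bounded error. It decides when the transition occurs and fixes the coefficient of the divergence.

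Some ingredients are known. A global spin flip between two evolutions is familiar from the Hahn echo~\cite{Hahn}, and the selection rule it produces is elementary. Conserved charges have been related to DQPTs in collective models~\cite{Corps}. Franks and Walter computed how fast the invariant part of a tensor power decays in norm~\cite{Franks}, which for abelian groups leads to an entropic relative of our transport problem. The Loschmidt amplitude, however, is an oscillating sum rather than a norm. The main work below is to control its cancellations, for which we use an estimate of Cartan type~\cite{Levin}.

Section~\ref{sec:2} derives the general bounds and the condition for the transition. Section~\ref{sec:3} applies them to two-band chains and four classes of interacting models. Section~\ref{sec:4} treats imperfect quenches, and Sec.~\ref{sec:5} summarizes the results and their limits.

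\section{Theoretical framework and method}\label{sec:2}

We set $\hbar=k_B=1$. A system of $N$ cells is prepared in a thermal state $\rho$ of $H_0$. It evolves with $H_1$ for a duration $\tau$ and then with $H_2$ for a time $s=t-\tau$. As in Ref.~\cite{Hou}, the Loschmidt amplitude and the rate function are
\begin{align}\label{G}
\G(\tau,s)&=\Tr\left[\rho\,\me^{-\mi H_2s}\me^{-\mi H_1\tau}\right],\notag\\
g_N(\tau,s)&=-\frac1N\ln|\G(\tau,s)|^2 .
\end{align}
A metamorphic DQPT occurs at $\tau^*$ if $\G(\tau^*,s)=0$ for all $s\ge0$. Writing $\epsilon=\tau-\tau^*$, we call it \emph{extensive} if
\begin{equation}\label{ext}
g_N\ge 2\nu\ln\frac1{|\epsilon|}-C
\end{equation}
for small $\epsilon$, with $\nu>0$ and $C$ independent of $N$ and $s$. The divergence is then present even if $N\to\infty$ is taken before $\epsilon\to0$. Throughout, $c$ and $C$ denote constants independent of $N$.

Upper bounds on $g_N$ cannot be expected to hold pointwise, because $\G$ may have accidental zeros. We will bound averages with the following estimate. Let $F$ be an entire function of $n$ variables with $|F|\le\Lambda$ for $|z_j|\le2R$. Let $z^0$ be any complex point with $|z_j^0|\le R$, and let $\langle\cdot\rangle$ be the uniform average over a product of real intervals $I_j\subset[-R,R]$. Then
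\begin{equation}\label{cartan}
\Big\langle\ln\frac{\Lambda}{|F|}\Big\rangle\le\kappa\ln\frac{\Lambda}{|F(z^0)|},\quad
\kappa=\prod_{j=1}^n11\ln\frac{8\me R}{|I_j|}.
\end{equation}

To prove this, take $n=1$, rescale to $\Lambda=1$ and $R=1/2$, and assume $F(z^0)\ne0$. Dividing out the zeros $w$ of $F$ in the unit disk gives
\begin{equation}
-\ln|F|=\phi+\sum_w\phi_w,\quad \phi_w(z)=\ln\left|\frac{1-\bar wz}{z-w}\right|\ge0,
\end{equation}
where $\phi$ is harmonic, and nonnegative by the maximum principle. The function $\phi$ and the $\phi_w$ with $|w|\ge3/4$ are harmonic in $|z|<3/4$. By Harnack's inequality, their values on $I$ are at most $25$ times their values at $z^0$. For $|w|<3/4$ we have $\phi_w(z^0)\ge\ln(11/10)>1/11$, while
\begin{equation}
\langle\phi_w\rangle\le\ln2+\Big\langle\ln\frac1{|z-w|}\Big\rangle\le\ln\frac{4\me}{|I|}.
\end{equation}
Since $11\ln(4\me)>25$, summing the terms proves Eq.~(\ref{cartan}) for $n=1$. The general case follows by treating one variable at a time.

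A first consequence limits the strength of any metamorphic DQPT. If $\|H_1\|,\|H_2\|\le JN$, we may use $F=\G$, $\Lambda=\me^{4RJN}$, and $\G(0,0)=1$, which gives $\langle g_N\rangle\le8RJ\kappa$. For a fixed interval of $s$ and a short interval of $\tau$ of length $\delta$, this reads
\begin{equation}\label{ceiling}
\langle g_N\rangle\le C\ln(1/\delta).
\end{equation}
\emph{Hence the averaged rate function can diverge at most logarithmically, and never on a whole interval of durations.}

We now introduce the systems that reach this limit. Each cell has $d$ basis states $|a\rangle$. The state $|a\rangle$ carries a vector $q_a$ of integer charges, which can move between cells, and a label $\lambda_a$, which cannot. Either may be absent. Two configurations $\ba=(a_1,\dots,a_N)$ and $\bb$ are \emph{compatible} if they have the same total charge $Q$ and the same label in every cell. An operator is \emph{symmetric} if it connects only compatible configurations. We take $H_0$ and $H_2$ to be symmetric and otherwise arbitrary, and
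\begin{equation}
\rho=P\me^{-\beta H_0}/Z,\qquad Z=\Tr P\me^{-\beta H_0}.
\end{equation}
Here $P=1$ for the full Gibbs state, while for a canonical state $P$ projects onto $Q=N\bar q$. A compatible pair in the range of $P$ is called \emph{admissible}. For fermions we use parity-even operators and count the particle number among the charges, so the arguments below change only by signs of matrix elements.

For any operator $U$, let $U_{\max}$ be the largest value of $|\langle\ba|U|\bb\rangle|$ over admissible pairs. If $A=PAP$ is symmetric, only these elements enter $\Tr AU$. There are at most $d^{2N}$ of them, so the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
|\Tr AU|\le d^N\|A\|_2\,U_{\max},
\end{equation}
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

Consider first an arbitrary $H_1$, and put $U=\me^{-\mi H_1\tau}$ and $W_N=-(2/N)\ln U_{\max}$. The operator $A=\rho\,\me^{-\mi H_2s}$ has $\|A\|_2\le1$, so $g_N\ge W_N-2\ln d$.

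This bound is optimal up to a constant when $0<\beta<\infty$ and $s>0$. Let $(\ba,\bb)$ attain $U_{\max}$. The vectors $q_{a_x}-q_{b_x}$ take finitely many values and sum to zero. By Gordan's lemma, all nonnegative integer solutions of a homogeneous integer linear system are sums of elements of a finite set of solutions~\cite{Schrijver}. The cells therefore split into groups, of size bounded independently of $N$, in each of which the sum is zero. On each group, let $X$ exchange the restrictions of $\ba$ and $\bb$ and fix all other configurations. We choose
\begin{align}
H_2&=\frac{\pi}{2s}\sum_{\rm groups}(1-X),\notag\\
\me^{-\beta H_0}&=\prod_x\big(1+y_x|b_x\rangle\langle b_x|\big),\quad y_x\in\{0,1\}.
\end{align}
Then $\me^{-\mi H_2s}=\prod X$. The quantity $Z\G$ is affine in each $y_x$, and the coefficient of $\prod_xy_x$ is $\langle\ba|U|\bb\rangle$. This coefficient is an alternating sum of the $2^N$ values of $Z\G$, so one of them has modulus at least $2^{-N}U_{\max}$. Since $Z\le(d+1)^N$, we obtain
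\begin{equation}\label{any}
W_N-2\ln d\le\inf_{H_0,H_2}g_N\le W_N+2\ln(2d+2),
\end{equation}
where the infimum runs over symmetric few-body Hamiltonians. \emph{For any $H_1$, a metamorphic DQPT that is independent of the symmetric couplings occurs if and only if all admissible elements of $\me^{-\mi H_1\tau^*}$ vanish.} Without conservation laws, unitarity gives $W_N\le\ln d$, and no such transition exists.

The groups above need not be spatially compact, and $W_N$ is hard to evaluate in general. Both drawbacks disappear for
\begin{equation}\label{H1}
H_1=\sum_xh_x+V,
\end{equation}
where $h_x$ is the same operator $h$ on every cell, and $V$ is any symmetric interaction that commutes with $\sum_xh_x$. In this case $\me^{-\mi H_1\tau}=\me^{-\mi V\tau}u^{\otimes N}$ with $u=\me^{-\mi h\tau}$.

For an admissible pair, let $p_{ab}$ be the fraction of cells with $(a_x,b_x)=(a,b)$. This matrix lies in the polytope $\Pi$ of probability distributions satisfying
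\begin{align}\label{Pi}
&p_{ab}=0\ \text{ if }\lambda_a\neq\lambda_b,\notag\\
&\sum_{ab}p_{ab}\,q_a=\sum_{ab}p_{ab}\,q_b ,
\end{align}
where both sums must equal $\bar q$ in the canonical case. We call the elements of $\Pi$ plans and define the transport cost
\begin{equation}\label{W}
\W(\tau)=\min_{p\in\Pi}\sum_{ab}p_{ab}\ln\frac1{|u_{ab}(\tau)|^2},
\end{equation}
with $0\cdot\infty=0$. Every admissible element of $u^{\otimes N}$ then has modulus at most $\me^{-N\W/2}$. Applying Eq.~(\ref{CS}) to $A=\rho\,\me^{-\mi H_2s}\me^{-\mi V\tau}$ gives $g_N\ge\W-2\ln d$.

Next we show that typical short-range systems attain this bound. The vertices of $\Pi$ are rational. Let $\ell$ be a common denominator, and divide the lattice into identical blocks of $\ell$ neighboring cells, with $N$ a multiple of $\ell$. Let each of $H_0$, $V$, and $H_2$ be a linear combination, with its own real couplings, of prescribed symmetric Hermitian operators of norm at most $N$. Those in $V$ commute with $\sum_xh_x$, and the total number $n$ of couplings is independent of $N$. We require only that the operators in $H_2$ include $\sum_{\rm blocks}O$, with $O$ running over a fixed basis of the symmetric Hermitian operators on one block. The average $\langle\cdot\rangle$ is taken over any box of couplings, which may be an arbitrarily small neighborhood of a given model.

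Fix $\beta<\infty$ and $s>0$, and suppose $\W<\infty$. The function $F=Z\G$ is entire in the couplings. When they all have modulus at most $2R$, Eq.~(\ref{CS}) gives
\begin{align}\label{Lambda}
|F|&\le\Lambda=\me^{cN}\me^{-N\W/2},\notag\\
c&=\tfrac32\ln d+2Rn(\beta+s+\tau).
\end{align}
For real couplings in this range we also have $Z\le\me^{cN}$.

To use Eq.~(\ref{cartan}), we need one complex point at which $|F|$ is comparable to $\Lambda$. The minimum in Eq.~(\ref{W}) is attained at a vertex $p^*$. Choose configurations $\alpha,\alpha'$ of one block such that $\ell p^*_{ab}$ cells carry the pair $(a,b)$. The operator $E=|\alpha'\rangle\langle\alpha|$ is symmetric by Eq.~(\ref{Pi}), and either $E^2=0$ or $E^2=E$. For $|\xi|=1/2$ we can thus write $1+\xi E=\me^{fE}$, with $f=\xi$ or $f=\ln(1+\xi)$, so that $|f|<1$. The choice $H_0=V=0$ and $H_2=(\mi f/s)\sum_{\rm blocks}E$ gives
\begin{equation}
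F=\Tr\Big[P\prod_{\rm blocks}(1+\xi E)\;u^{\otimes N}\Big].
\end{equation}
This is a polynomial of degree $N/\ell$ in $\xi$. Its top coefficient is the single term $\prod_{ab}u_{ab}^{Np^*_{ab}}$, which has modulus $\me^{-N\W/2}$. By Cauchy's inequality, some $\xi$ with $|\xi|=1/2$ gives $|F|\ge2^{-N}\me^{-N\W/2}$.

We take these couplings as $z^0$. There are finitely many possible $E$, so one radius $R$, independent of $N$ and $\tau$, covers both $z^0$ and the box. Equation~(\ref{Lambda}) implies $g_N\le\W+(2/N)\ln(\Lambda/|F|)$, and Eq.~(\ref{cartan}) bounds the average of the last term by $2\kappa(c+\ln2)$. We have proved our main result,
\begin{equation}\label{main}
g_N\ge\W(\tau)-2\ln d,\qquad\langle g_N\rangle\le\W(\tau)+C .
\end{equation}
\emph{The first inequality holds for all sizes, times, temperatures (including zero), and symmetric $H_0$, $V$, $H_2$. The second holds for every family and box described above, at fixed $\beta<\infty$ and $s>0$, with $C$ independent of $N$ and of $\tau$ in a bounded range.}

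The singularity can now be read off. Let $o_{ab}$ be the order of the zero of $u_{ab}(\tau)$ at $\tau^*$. It is $0$ if $u_{ab}(\tau^*)\ne0$ and $\infty$ if $u_{ab}$ vanishes identically. Define
\begin{equation}\label{nu}
\nu=\min_{p\in\Pi}\sum_{ab}p_{ab}\,o_{ab}.
\end{equation}
This rational number is finite, because $\Pi$ contains diagonal plans and $u_{aa}(0)=1$. For small $\epsilon$, each $|u_{ab}|$ lies within a constant factor of $|\epsilon|^{o_{ab}}$, so $\W=2\nu\ln(1/|\epsilon|)+O(1)$. Equation~(\ref{main}) then yields Eq.~(\ref{ext}) together with
\begin{equation}\label{law}
\Big\langle\Big|\,g_N-2\nu\ln\frac1{|\epsilon|}\Big|\Big\rangle\le C,
\end{equation}
uniformly in $N$ and in small $\epsilon\neq0$.

There are thus only two possibilities. \emph{If no plan is supported on the nonzero entries of $u(\tau^*)$, then $\nu>0$, and an extensive metamorphic DQPT occurs for all symmetric couplings at every temperature. If such a plan exists, then $\nu=0$, the averaged rate function is bounded near $\tau^*$, and almost all couplings give no metamorphic DQPT at $\tau^*$.} The last statement follows from Eq.~(\ref{main}) at $\tau=\tau^*$.

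Two special cases are useful. Suppose there are no labels and the fraction $f_a$ of cells in each state $a$ is conserved and fixed. Hall's marriage theorem~\cite{Hall} then says that a plan exists on the nonzero entries unless some set $\mathcal A$ of states obeys
\begin{equation}\label{hall}
\sum_{a\in\mathcal A}f_a>\sum_{b\in\Gamma(\mathcal A)}f_b ,
\end{equation}
where $\Gamma(\mathcal A)$ consists of all $b$ with $u_{ab}(\tau^*)\ne0$ for some $a\in\mathcal A$. So Eq.~(\ref{hall}) is the condition for the transition. On the other hand, for the full Gibbs state without labels, $p_{ab}=|u_{ab}|^2/d$ is a plan by unitarity, and hence $\W\le\ln d$. At generic couplings and $\beta<\infty$, an extensive transition therefore needs either a fixed charge or locally conserved labels.

Finally, the average over couplings can often be replaced by an average over time. Fix the Hamiltonians with $\|H_0\|,\|V\|,\|H_2\|\le JN$, let $\beta<\infty$, and let $\nu N$ be an integer. Every admissible element of $u^{\otimes N}$ vanishes at $\tau^*$ to order at least $\nu N$. Hence
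\begin{equation}
\Phi(\epsilon,s)=Z\,\G(\tau^*+\epsilon,s)/\epsilon^{\nu N}
\end{equation}
is entire, and the maximum principle gives $|\Phi|\le\me^{cN}$ on any fixed polydisk. Suppose that
\begin{equation}\label{witness}
|\Phi(0,s_0)|\ge\me^{-cN}
\end{equation}
at one complex time $s_0$ independent of $N$. Put $\epsilon=\delta y$ with $0<|\delta|\le1$ and $y\in[1,2]$, and apply Eq.~(\ref{cartan}) in the variables $(y,s)$ with $z^0=(0,s_0)$. This gives $\langle|\ln|\Phi||\rangle\le CN$, and we also have $|\ln Z|\le CN$. \emph{Under condition (\ref{witness}), Eq.~(\ref{law}) holds for the given Hamiltonians. The average now runs over any fixed time interval and over $\epsilon$ between $\delta$ and $2\delta$, and $C$ is independent of $N$ and $\delta$.}

\section{Examples}\label{sec:3}

\subsection{SSH model and Kitaev chain}

We first revisit the Su-Schrieffer-Heeger (SSH) and Kitaev examples of Ref.~\cite{Hou}. There $H_{jk}=\omega_{jk}\hat n_{jk}\cdot\vec\sigma$, the Hamiltonian $H_2$ is a multiple of $H_0$, and $\rho_k\propto\me^{-\beta H_{0k}}$ with $\beta>0$. The amplitude is a product of factors $\G_k$. In the eigenbasis of $H_{0k}$, both diagonal elements of $\me^{-\mi H_{1k}\tau}$ have squared modulus
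\begin{equation}
\cos^2\omega_{1k}\tau+(\hat n_{0k}\cdot\hat n_{1k})^2\sin^2\omega_{1k}\tau\ge(\hat n_{0k}\cdot\hat n_{1k})^2 .
\end{equation}
They enter $\G_k$ with thermal weights that differ by $\tanh\beta\omega_{0k}$. The triangle inequality gives
\begin{equation}
|\G_k|\ge\frac{\tanh\beta\omega_{0k}}{\omega_{0k}\omega_{1k}}\,|D_k|,
\end{equation}
where $D_k=\omega_{0k}\omega_{1k}\hat n_{0k}\cdot\hat n_{1k}$ is a nonzero trigonometric polynomial.

Moreover, $\G_k$ can vanish only at the finitely many zeros of $D_k$, and only if $\cos\omega_{1k}\tau=0$ there. For all other $\tau$ the momentum sum converges, and
\begin{equation}\label{bounded}
\lim_{N\to\infty}g_N\le-\int_{-\pi}^{\pi}\frac{dk}{\pi}\ln\left[\frac{\tanh\beta\omega_{0k}}{\omega_{0k}\omega_{1k}}|D_k|\right]<\infty .
\end{equation}
The right side depends on neither $\tau$ nor $s$, so these transitions are not extensive.

For the SSH parameters of Ref.~\cite{Hou}, we have $\beta=1/3$, $\omega_{0k}\le1.8$, and $D_k=1.04+1.12\cos k$. The geometric means of $|D_k|$ and $\omega_{1k}$ over the Brillouin zone are $0.56$ and $0.8$. Equation~(\ref{bounded}) then keeps the rate function below $3.2$, however close $\tau$ is to $\tau^*$. The exact zero found there is correct, but its logarithmic divergence disappears when $N\to\infty$ is taken first.

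\subsection{XXZ and Heisenberg magnets}

Consider spins $1/2$ with conserved $S^z=M=mN>0$, and let the first quench apply a transverse field, $h=B\sigma^x/2$ with $B>0$. Then $u=\cos\theta-\mi\sigma^x\sin\theta$ with $\theta=B\tau/2$. At $\tau^*=\pi/B$ the diagonal entries have simple zeros. Every plan obeys $p_{\uparrow\downarrow}=p_{\downarrow\uparrow}\le1/2-m$, and equality is possible, so
\begin{equation}
\nu=2m .
\end{equation}
An extensive metamorphic DQPT thus occurs for all $H_0$ and $H_2$ that conserve $S^z$.

We now verify condition (\ref{witness}) for $H_0=H_2=K$, where
\begin{equation}
K=\sum_{x<y}J_{xy}(S_x^+S_y^-+\text{H.c.})+K_{\rm d}.
\end{equation}
Here $K_{\rm d}$ is any diagonal interaction, $\|K\|\le JN$, and $J_{xy}\ge0$. We assume that the sites can be grouped into pairs with $J_{xy}\ge J_0>0$. Frustration and disorder are allowed. We take $V=0$, or $V=K$ if $K$ is isotropic, in which case only the field is quenched. Then $Z\G=\Tr[P\me^{-\zeta K}u^{\otimes N}]$, with $\zeta=\beta+\mi s$ or $\zeta=\beta+\mi(s+\tau)$, respectively.

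If $j$ down spins of $\ba$ are up in $\bb$, the admissible element of $u^{\otimes N}$ is $(-1)^j\sin^{2j}\theta\cos^{N-2j}\theta$. The lowest order in $\epsilon$ comes from the largest value $j=N/2-M$, so
\begin{equation}\label{lead}
|\Phi(0,s)|=(B/2)^{2M}\Big|\sum_{\ba,\bb}\langle\bb|\me^{-\zeta K}|\ba\rangle\Big| .
\end{equation}
The sum runs over admissible pairs with disjoint sets of down spins.

Choose $s_0$ such that $\zeta=-1$ at $\epsilon=0$. Let $K_{\rm p}$ contain only the exchange terms within the chosen pairs of sites, each with strength $J_0$. Entry by entry, $K+JN\ge K_{\rm p}\ge0$, and therefore $\me^{K}\ge\me^{-JN}\me^{K_{\rm p}}\ge0$. No cancellation occurs in Eq.~(\ref{lead}). Let $\ba$ have one down spin in each of $N/2-M$ pairs, and let $\bb$ have the two spins of each such pair exchanged. This term alone is at least $\me^{-JN}(\sinh J_0)^{N/2-M}$, which proves condition (\ref{witness}). For $J_{xy}\le0$ the same argument works with $\zeta=1$. Each of these magnets thus obeys
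\begin{equation}\label{magnet}
g_N=4m\ln\frac1{|\tau-\tau^*|}+O(1)
\end{equation}
at every $\beta<\infty$, in the sense of the time-averaged Eq.~(\ref{law}).

Zero temperature provides an exact check. For a Heisenberg antiferromagnet on a connected bipartite lattice with equal sublattices, the lowest state with $S^z=M$ is unique and has total spin $M$~\cite{Lieb}. With $V=K$ this gives $|\G|=|\cos\theta|^{2M}$, so $g_N=-4m\ln|\cos\theta|$ for all $N$ and $s$.

\subsection{Hubbard model}

The transition does not require a magnetization. Consider spin-$1/2$ fermions at filling $\bar n$, and let the first quench apply a pairing field $h=\Delta(c^\dag_\uparrow c^\dag_\downarrow+\text{H.c.})$ with $V=0$. Singly occupied sites are unaffected. The empty state $0$ and the doubly occupied state $2$ rotate into each other, with $u_{00}=u_{22}=\cos\Delta\tau$.

At $\tau^*=\pi/(2\Delta)$, a plan of finite cost has cost $p_{00}+p_{22}$. Adding its two charge constraints gives $p_{00}-p_{22}=1-\bar n$. The cost is therefore at least $|1-\bar n|$, and a diagonal plan attains this value, so
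\begin{equation}
\nu=|1-\bar n| .
\end{equation}

Let $H_0=H_2$ be any number-conserving Hamiltonian of norm at most $JN$, such as the Hubbard model with any repulsion on any lattice. At $s_0=\mi\beta$ we have $Z\G=\Tr Pu^{\otimes N}=\sum_\ba(\cos\Delta\tau)^{N_0+N_2}$, where $N_0$ and $N_2$ count the empty and doubly occupied sites of $\ba$. All terms of lowest order in $\epsilon$ are equal, so $|\Phi(0,s_0)|\ge|\Delta|^{\nu N}$. Condition (\ref{witness}) holds, and
\begin{equation}
g_N=2|1-\bar n|\ln\frac1{|\tau-\tau^*|}+O(1)
\end{equation}
in the same sense as Eq.~(\ref{magnet}). For $H_0\ne H_2$ the result holds after a further average over any interval of $\beta$, since $\beta=s=0$ can then serve as the reference point in Eq.~(\ref{cartan}).

\subsection{Spin-1 systems with conserved populations}

The first quench need not permute the basis states. Consider spins $1$ whose three populations $f_+,f_0,f_-$ are conserved by $H_0$ and $H_2$, as in SU(3) exchange models, and take $h=BS^x$. At $\tau^*=\pi/(2B)$ every basis state becomes a superposition. The only vanishing entry is $u_{00}=\cos B\tau$, so $\nu$ is the smallest possible value of $p_{00}$. The rest of row $0$ can hold a weight of at most $1-f_0$, which gives
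\begin{equation}
\nu=\max(0,\,2f_0-1).
\end{equation}
The transition has a sharp threshold. It occurs for all symmetric couplings when $f_0>1/2$, in agreement with Eq.~(\ref{hall}), and it is absent at generic couplings when $f_0\le1/2$.

\subsection{Ising-Kondo lattice}

Labels allow an extensive transition in the full Gibbs state. Let interacting electrons couple to one localized spin $1/2$ per cell, whose $z$ component is conserved by $H_0$ and $H_2$. Apply $h=B\sigma^x/2$ to the localized spins, with $V=0$. The part of $u$ that preserves the label is $\cos(B\tau/2)$ times the identity, so
\begin{equation}
\G(\tau,s)=\cos^N(B\tau/2)\,\Tr\left[\rho\,\me^{-\mi H_2s}\right].
\end{equation}
Here $\nu=1$ at $\tau^*=\pi/B$. The divergence separates exactly from the many-body dynamics at all times and temperatures.

\section{Experimental implications}\label{sec:4}

The timing problem raised in Ref.~\cite{Cheraghi} is severe for a zero of fixed order. Such a zero adds only a term of order $N^{-1}\ln(1/|\epsilon|)$ to the rate function, so a finite effect requires exponentially precise timing. For an extensive transition, the required precision is independent of $N$.

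Errors in the first quench are also tolerable. For the magnets above, let $H_1=BS^x+V+V'$. Here $V$ is isotropic, and $V'$ is an arbitrary sum of terms acting on at most $r$ spins, with $\|V'\|\le\eta N$. In the interaction picture,
\begin{equation}
\me^{-\mi H_1\tau}=\me^{-\mi V\tau}\me^{-\mi\pi S^x}\me^{-\mi B\epsilon S^x}\,\mathcal T\me^{-\mi\int_0^\tau V_I'(t')dt'} .
\end{equation}
The operator $V'_I$ changes $S^z$ by at most $r$, since rotations preserve the number of spins in each term and $V$ commutes with $S^z$. Expand the last two factors. The term of total order $j$ changes $S^z$ by at most $jr$ and has norm at most $(N\gamma)^j/j!$, where $\gamma=B|\epsilon|/2+\eta\tau$. A return to the initial sector requires $jr\ge2M$. For $r\gamma\le2m$, the Chernoff bound gives
\begin{equation}
|\G|\le\sum_{j\ge2M/r}\frac{(N\gamma)^j}{j!}\le\Big(\frac{\me r\gamma}{2m}\Big)^{2M/r},
\end{equation}
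and therefore
\begin{equation}
g_N\ge\frac{4m}{r}\ln\frac{2m}{\me r\gamma}
\end{equation}
at all later times, all temperatures, and all sizes. The rate function stays logarithmically large in the combined error $\gamma$.

The protocol needs only a state of fixed magnetization or particle number and one global pulse. Return probabilities have been measured with trapped ions~\cite{Jurcevic}, and mixed-state amplitudes of the form (\ref{G}) are accessible by interferometry~\cite{Sjoqvist}. The signal is exponentially small in $N$, so small systems are preferable, and our bounds apply to them directly. The signature is the slope of $g_N$ against $\ln(1/|\epsilon|)$. It equals $2\nu$ independently of the size in the extensive case, whereas the slope due to isolated momenta decreases as $1/N$.

\section{Conclusion}\label{sec:5}

We have shown that metamorphic DQPTs exist in interacting systems of any dimension at finite temperatures. Unlike the two-band examples, they produce a divergence that survives the thermodynamic limit, and this divergence has the strongest possible form. For first quenches of the form (\ref{H1}), a finite transport problem determines both the occurrence of the transition at generic couplings and its coefficient. For XXZ magnets and the Hubbard model, the coefficient is exact without any genericity assumption.

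Our bounds are uniform in $N$, but we have not proved that $g_N$ converges for a general interacting system. They also leave its bounded part undetermined, and that part may contain ordinary DQPTs. For an arbitrary $H_1$, the converse in Eq.~(\ref{any}) uses few-body couplings that need not be short ranged. Whether short-range couplings always suffice remains open.

\begin{thebibliography}{99}
\bibitem{Heyl13} M. Heyl, A. Polkovnikov, and S. Kehrein, Phys. Rev. Lett. \textbf{110}, 135704 (2013).
\bibitem{Heyl18} M. Heyl, Rep. Prog. Phys. \textbf{81}, 054001 (2018).
\bibitem{Jurcevic} P. Jurcevic \emph{et al.}, Phys. Rev. Lett. \textbf{119}, 080501 (2017).
\bibitem{Flaschner} N. Fl\"aschner \emph{et al.}, Nat. Phys. \textbf{14}, 265 (2018).
\bibitem{Bhattacharya} U. Bhattacharya, S. Bandyopadhyay, and A. Dutta, Phys. Rev. B \textbf{96}, 180303 (2017).
\bibitem{HeylBudich} M. Heyl and J. C. Budich, Phys. Rev. B \textbf{96}, 180304 (2017).
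\bibitem{Karrasch} C. Karrasch and D. Schuricht, Phys. Rev. B \textbf{87}, 195104 (2013).
\bibitem{Andraschko} F. Andraschko and J. Sirker, Phys. Rev. B \textbf{89}, 125120 (2014).
\bibitem{Peotta} S. Peotta, F. Brange, A. Deger, T. Ojanen, and C. Flindt, Phys. Rev. X \textbf{11}, 041018 (2021).
\bibitem{Kennes} D. M. Kennes, D. Schuricht, and C. Karrasch, Phys. Rev. B \textbf{97}, 184302 (2018).
\bibitem{Hou} X.-Y. Hou, Q.-C. Gao, H. Guo, and C.-C. Chien, arXiv:2202.10532.
\bibitem{Cheraghi} H. Cheraghi and N. Sedlmayr, arXiv:2302.01661.
\bibitem{Zhou} B. Zhou, Y. Zeng, and S. Chen, Phys. Rev. B \textbf{104}, 094311 (2021).
\bibitem{Hahn} E. L. Hahn, Phys. Rev. \textbf{80}, 580 (1950).
\bibitem{Corps} \'A. L. Corps and A. Rela\~no, arXiv:2205.03443.
\bibitem{Franks} C. Franks and M. Walter, arXiv:2004.14872.
\bibitem{Levin} B. Ya. Levin, \emph{Lectures on Entire Functions} (American Mathematical Society, Providence, 1996).
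\bibitem{Schrijver} A. Schrijver, \emph{Theory of Linear and Integer Programming} (Wiley, Chichester, 1986).
\bibitem{Hall} P. Hall, J. London Math. Soc. \textbf{10}, 26 (1935).
\bibitem{Lieb} E. Lieb and D. Mattis, J. Math. Phys. \textbf{3}, 749 (1962).
\bibitem{Sjoqvist} E. Sj\"oqvist \emph{et al.}, Phys. Rev. Lett. \textbf{85}, 2845 (2000).
\end{thebibliography}

\end{document}
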